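\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\im}{\mathrm{i}}
\newcommand{\op}[1]{\operatorname{#1}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{tthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[Homotopy classes of type $1,1$-operators]{Homotopy classes of
pseudo-differential operators:\\ Gelfand's problem for type $1,1$}
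\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fredholm pseudo-differential operators of type $1,1$ on a closed manifold
$M$ are classified up to homotopy, in every Besov and Triebel--Lizorkin space
with $s>0$ and $1<p,q<\infty$. In even dimensions the classes correspond to the
elements of $K^0(T^*M)$. In odd dimensions there is exactly one further
invariant, which vanishes for classical operators and ranges over the hyperbolic
Lipschitz functions on $M\times\,]0,1]$ modulo the bounded ones. The index is
given by the Atiyah--Singer formula. No stabilisation is needed, so every class
occurs for scalar operators. For Bourdaud's self-adjoint subalgebra the results
hold for all real $s$.
\end{abstract}

\maketitle

\section{Introduction}

A symbol belongs to $S^d_{1,1}(\Rn\times\Rn)$, and $a(x,D)$ is said to be of
type $1,1$ and order $d$, when
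\begin{equation}
 |D^\alpha_\xi D^\beta_x a(x,\xi)|\le C_{\alpha\beta}(1+|\xi|)^{d-|\alpha|+|\beta|}.
\end{equation}
Such operators result from linearising non-linear expressions at non-smooth
functions \cite{Mey81}. Their continuity has been studied thoroughly. For $d=0$
they can be unbounded on $L_2$ \cite{Chi}, but they are bounded on $F^s_{p,q}$
and $B^s_{p,q}$ for $s>0$ and $p,q\ge1$, and Johnsen \cite{J05} determined the
borderline spaces in these scales. Those having an adjoint of type $1,1$ form an
algebra that acts for all $s\in\R$; see Bourdaud \cite{Bou}, H\"ormander
\cite{H88} and, for a recent account, \cite{J16}.

The next step in a pseudo-differential theory is normally the elliptic one:
parametrices, the index, and Gelfand's problem \cite{Gel} of finding all
homotopy invariants of the Fredholm operators. For classical operators this
rests on the principal symbol, whose class in $K^0(T^*M)$ determines the index
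\cite{AS}. For type $1,1$ all terms in the composition formula have the same
order, so there is no principal symbol to start from.

The operators also behave differently. Let $\psi_0,\psi_1,\dots$ be orthonormal
Meyer wavelets attached to the cubes $[0,2^{-j}[^n$, and let $S$ send
$\psi_{j+1}$ to $\psi_j$ and the remaining basis functions to $0$. Then $S$ is of
type $1,1$, and on $H^s$ it acts as $2^{-s}$ times a backward shift. So $1-2S$
has index $1$ for $s<1$ and index $0$ for $s>1$, and it is not Fredholm for
$s=1$. Thus both the set of Fredholm operators and the index depend on the space.

Even so, Gelfand's problem has a complete solution, which has the same form in all
the spaces. Let $M$ be a closed $C^\infty$-manifold of dimension $n\ge1$, let
$\Psi$ be the space of operators on $M$ of type $1,1$ and order $0$
(Section~\ref{band-sect}), and put $\tPsi=\Psi\cap\Psi^*$. Throughout,
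\begin{equation}
 E=F^s_{p,q}\quad\text{or}\quad E=B^s_{p,q},\qquad 1<p,q<\infty .
\end{equation}
Two $N\times N$ systems in $M_N(\Psi)$ that are Fredholm on $E(M)^N$ are called
\emph{homotopic} if a polygonal path of such systems joins them. (Norm continuous
paths give the same relation.)

One more group is needed. Fix a Riemannian metric on $M$, and consider the
locally Lipschitz functions $\varphi(x,t)$ on $M\times\,]0,1]$ with values in the
orientation line bundle of $M$; for oriented $M$ these are just real functions.
Set
\begin{equation}\label{Lambda-eq}
 \Lambda(M)=\{\,\varphi\mid t\nabla_{x,t}\varphi\in L_\infty\,\}\big/
 \{\,\varphi\mid \varphi,\ t\nabla_{x,t}\varphi\in L_\infty\,\}.
\end{equation}
This real vector space has infinite dimension, as the functions $f(x)\log t$ show.

\begin{tthm}
Let $s>0$. Every system $A\in M_N(\Psi)$ that is Fredholm on $E(M)^N$ has a
homotopy invariant $\sigma(A)\in K^0(T^*M)$ and, for odd $n$, a homotopy
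invariant $\omega(A)\in\Lambda(M)$. Both are additive under direct sums, and:
\begin{itemize}
\item[(i)] for each fixed $N\ge1$ they give a bijection of the set of homotopy
classes onto
\begin{equation}
 K^0(T^*M)\quad\text{for even $n$},\qquad
 K^0(T^*M)\oplus\Lambda(M)\quad\text{for odd $n$};
\end{equation}
\item[(ii)] the index of $A$ is the topological index of $\sigma(A)$;
\item[(iii)] if $A$ is classical and elliptic, then $\sigma(A)$ is the class of
its principal symbol, and $\omega(A)=0$.
\end{itemize}
With $\tPsi$ in place of $\Psi$ the same is true for every $s\in\R$.
\end{tthm}

The invariant $\omega$ is local, and a formula for operators with prescribed
germ of $\omega$ is given in \eqref{model-eq}. It can be seen already on the
circle. For $\tau\in\R$ let
\begin{equation}\label{circle-eq}
 A_\tau e^{\im kx}=k^{\im\tau}e^{\im kx}\quad(k\ge1),\qquad
 A_\tau e^{\im kx}=e^{\im kx}\quad(k\le0).
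\end{equation}
These operators are invertible on every $E$, and $\omega(A_\tau)=\pm\tau\log t$.
So no two of them are homotopic, even though all symbols of type $1,1$ are
allowed along the way.

\begin{rem}
The substance of the theorem is (i). On $L_2$, any Fredholm operator that commutes
with $C(M)$ modulo compact operators has a class $\sigma(A)$ satisfying (ii), by
the work of Atiyah and Kasparov \cite{At,Kas}. It is proved here that this class
is the \emph{only} obstruction to deformations within type $1,1$ when $n$ is even,
and the remaining obstructions are found when $n$ is odd.
\end{rem}

\subsection{Comparison with classical operators}

\begin{cor}\label{main-cor}
\emph{(a)} Two classical elliptic $N\times N$ systems of order $0$ are homotopic
through Fredholm systems of type $1,1$ if and only if their symbols have the same
class in $K^0(T^*M)$.

\emph{(b)} Suppose $M$ has a vector field without zeros, as it does for odd $n$.
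If $n$ is even, every Fredholm system $A$ of type $1,1$ is, after addition of an
identity block, homotopic to a classical elliptic system. If $n$ is odd, this
holds if and only if $\omega(A)=0$.
\end{cor}

For example, the scalar Fredholm operators on $S^n$ are classified by $\Z^2$ for
even $n$ and by $\Z\oplus\Lambda(S^n)$ for odd $n$. On a real projective space of
even dimension $K^0(T^*M)=\Z$, so there two Fredholm operators of type $1,1$ are
homotopic as soon as they have the same index.

\subsection{The methods of proof}
The missing algebra of symbols is replaced by the closure $\fA_E$ of $\Psi$ in the
Calkin algebra of $E$. It is not commutative, but $C(M)$ lies in its centre, so it
can be localised at the points of $M$. In a wavelet basis it is generated by
matrices of finite width in the hyperbolic metric
(Sections~\ref{band-sect} and \ref{loc-sect}).

In Section~\ref{K-sect} the set of homotopy classes is identified with
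$K_1(\fA_E)$, and this group is shown not to depend on $E$. For $E=L_2$ the
localised algebras are stably isomorphic to crossed products by the $ax+b$ group.
Connes' Thom isomorphism reduces their $K$-theory to the cohomology of bounded
cochains on a Carleson box, and only degrees $0$ and $1$ survive
(Section~\ref{germ-sect}). Degree $0$ accounts for $\sigma$. Degree $1$ gives
$\Lambda$, which the Thom isomorphism places in $K_1$ precisely when $n$ is odd.

\begin{rem}
Several ideas are borrowed. That almost diagonal wavelet matrices decay in the
hyperbolic metric is familiar from Lemari\'e and Meyer, cf.\ \cite{MC}.
Proposition~\ref{inv-prop} uses the commutator method for band-dominated operators
on $\ell_p$, cf.\ \cite{SZ}, and Proposition~\ref{stab-prop} ends with an argument
of Cuntz \cite{Cu}. Proposition~\ref{oka-prop} is an Oka principle in the spirit of
Bost \cite{Bost}; for $L^p$ Roe algebras, independence of $p$ was shown by Zhang
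and Zhou \cite{ZZ}. The vanishing used in Lemma~\ref{comm-lem} is the counterpart of
results of Gersten and Mineyev for hyperbolic groups, cf.\ \cite{Min}.

Stable homotopy classifications by $K$-homology are known for calculi that have
symbols, for instance on stratified manifolds \cite{NSS}. Rational vector spaces of
uncountable dimension occur in the $K$-theory of the uniform Roe algebra of $\Z^2$
\cite{KKT}. No classification seems to have been given before for type $1,1$.
\end{rem}

\section{Band matrices and operators of type $1,1$}\label{band-sect}

An operator $A$ on $C^\infty(M)$ belongs to $\Psi$ if its kernel is smooth off the
diagonal and $\chi A\chi'\in\op{OP}(S^0_{1,1})$ whenever $\chi,\chi'$ are test
functions in a chart. By \cite{Bou}, $\tPsi$ is an algebra. The condition in the
following lemma is invariant under diffeomorphisms, so an operator supported in one
chart need only be tested in that chart.

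\begin{lem}\label{beals-lem}
A continuous operator $A$ on $C^\infty(\Rn)$ with compactly supported kernel is in
$\op{OP}(S^d_{1,1})$ if and only if, for all integers $k,m\ge0$, its $k$-fold
commutators with smooth functions are bounded from the $B^{d+m-k}_{\infty,1}$-norm
to the $C^m$-norm.
\end{lem}

\begin{proof}
For $f\in C_0^\infty$ the symbol of $[a(x,D),f]$ is
\[
 (2\pi)^{-n}\int e^{\im x\cdot\eta}\bigl(a(x,\xi+\eta)-a(x,\xi)\bigr)\hat f(\eta)\,d\eta,
\]
which is in $S^{d-1}_{1,1}$. Necessity follows, since every operator of type $1,1$
and order $d'$ maps $B^{d'}_{\infty,1}$ boundedly to $L_\infty$ \cite{J05}.

Conversely, let $e_\xi(x)=\chi(x)e^{\im x\cdot\xi}$ with $\chi\in C_0^\infty$ equal
to $1$ on a large ball. The symbol of $A$ is $a=e^{-\im x\cdot\xi}Ae_\xi$, and
$D_\xi^\alpha a=\pm e^{-\im x\cdot\xi}(\op{ad}_x^\alpha A)e_\xi$. The norm of $e_\xi$
in $B^r_{\infty,1}$ is $O((1+|\xi|)^r)$ for every real $r$, so Leibniz' rule gives
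$a\in S^d_{1,1}$.
\end{proof}

Consider Meyer's orthonormal basis
$\psi_\lambda(x)=2^{jn/2}\psi^e(2^j(x-x_\lambda))$, cf.\ \cite{Mey92}. Here
$\lambda=(Q,e)$, where $Q=x_\lambda+[0,2^{-j}[^n$ is a dyadic cube of \emph{level}
$j=j_\lambda\ge0$ and $1\le e<2^n$; for $j=0$ also $e=0$ occurs. Each $\hat\psi^e$ is
in $C_0^\infty$, and it vanishes near $0$ if $e\ne0$.

The coefficients identify $E(\Rn)$ with a reflexive sequence space, also denoted
by $E$. Its unit vectors form a $1$-unconditional basis and have norms
$2^{j(s+n/2-n/p)}$. Replacing $s$ by $s+r$ amounts to inserting the weights $2^{jr}$.
By reflexivity,
\begin{equation}\label{tail-eq}
 \|K\Pi_k\|+\|\Pi_kK\|\to0\quad\text{for compact $K$},
\end{equation}
if the $\Pi_k$ are coordinate projections onto decreasing index sets with empty
intersection.

The theorem on almost diagonal matrices \cite[Thm.~3.3 and \S12]{FJ} states that
$(t_{\lambda\mu})$ has norm at most $C_\varepsilon$ on $E$ if, with $j=j_\lambda$,
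$k=j_\mu$ and some $\varepsilon>0$,
\begin{equation}\label{FJ-eq}
 |t_{\lambda\mu}|\le 2^{(k-j)s}\,2^{-|j-k|(n+\varepsilon)/2}
 \bigl(1+2^{\min(j,k)}|x_\lambda-x_\mu|\bigr)^{-n-\varepsilon}.
\end{equation}
(The Besov case follows by real interpolation.)

Give $\Rn\times\,]0,\infty[$ the hyperbolic metric $t^{-2}(dx^2+dt^2)$, put
$z_\lambda=(x_\lambda,2^{-j_\lambda})$, and let $\rho(\lambda,\mu)$ be the distance
from $z_\lambda$ to $z_\mu$. Then $1+\rho(\lambda,\mu)$ is comparable to
$1+|j-k|+\log(1+2^{\min(j,k)}|x_\lambda-x_\mu|)$. A \emph{band matrix} of width $R$
has bounded entries that vanish for $\rho(\lambda,\mu)>R$. The band matrices form a
$*$-algebra $\cB$.

\begin{lem}\label{band-lem}
\emph{(a)} A band matrix of width $R$ has norm at most
$e^{c(R+1)}\sup|t_{\lambda\mu}|$ on $E$, and it defines an operator in
$\op{OP}(S^0_{1,1})$.

\emph{(b)} Let $A\in\op{OP}(S^0_{1,1})$, and suppose that $s>0$ or that
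$A^*\in\op{OP}(S^0_{1,1})$. Then the truncations of its matrix to $\rho\le R$ converge
to $A$ in operator norm on $E$.

\emph{(c)} Modulo compact operators, multiplication by $f\in C_0^\infty$ equals
$\op{diag}(f(x_\lambda))$ and commutes with $\cB$.
\end{lem}

\begin{proof}
The bound in (a) follows from \eqref{FJ-eq}. The symbol is
\[
 \sum_{\lambda,\mu}t_{\lambda\mu}2^{-kn/2}\psi_\lambda(x)\,
 e^{-\im(x-x_\mu)\cdot\xi}\,\overline{\hat\psi^{e_\mu}(2^{-k}\xi)},\qquad k=j_\mu .
\]
Only levels with $2^k$ comparable to $1+|\xi|$ contribute. The derivative
$D_\xi^\alpha D_x^\beta$ of a term is
$O(2^{k(|\beta|-|\alpha|)}(1+2^k|x-x_\mu|)^{-n-1})$, which proves (a).

In (b) one has $A\psi_\mu=2^{kn/2}g_\mu(2^k(\cdot-x_\mu))$, with the $g_\mu$ in a
bounded set of Schwartz functions. Using the vanishing moments of $\psi_\lambda$ when
$j>k$, one gets for every $\nu$
\begin{equation}\label{entry-eq}
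 |\langle A\psi_\mu,\psi_\lambda\rangle|\le C_\nu 2^{-|j-k|n/2}\,2^{-\nu(j-k)_+}
 \bigl(1+2^{\min(j,k)}|x_\lambda-x_\mu|\bigr)^{-\nu}.
\end{equation}
If $A^*$ is of type $1,1$, then $(j-k)_+$ can be replaced by $|j-k|$. Under either
hypothesis, and for small $\varepsilon$, the quotient of this bound by the one in
\eqref{FJ-eq} tends to $0$ as $\rho(\lambda,\mu)\to\infty$. This gives (b).

By (a), a band matrix whose entries tend to $0$ at infinity is compact. This applies
to $[\op{diag}(f(x_\lambda)),T]$ for $T\in\cB$. It also applies to the truncations of
$f-\op{diag}(f(x_\lambda))$, because $\|(f-f(x_\mu))\psi_\mu\|_2\to0$. Now (c)
follows from (b).
\end{proof}

\section{On the substitute for principal symbols}\label{loc-sect}

\subsection{Localisation}
Let $\fA_E$ be the closure of the image of $\tPsi$ in the Calkin algebra of $E(M)$.
By Lemma~\ref{band-lem} it contains the image of all of $\Psi$ when $s>0$. For
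$E=L_2$ it is a $C^*$-algebra, written $\fA_2$. Let $\fA_{E,2}$ be the completion of
$\tPsi$ under the larger of the essential norms on $E$ and $L_2$. (Completions are
always taken after division by the null space.)

By Lemma~\ref{band-lem}(c) and a partition of unity, $f\in C^\infty(M)$ is central
in these algebras and has norm at most $C\sup|f|$. So each of them is a unital Banach
algebra $\fA$ with a bounded unital homomorphism of $C(M)$ into its centre. The same is
true of the commutant $\fQ\supset\fA_2$ of $C(M)$ in the Calkin algebra of $L_2(M)$.

For such an $\fA$ and compact $Z\subset M$, let $I_Z$ be the closed ideal generated by
the functions vanishing near $Z$. Put
\[
 \fA(Z)=\fA/I_Z,\qquad \fA(x)=\fA(\{x\}).
\]
Let $g$ run through smooth functions with $0\le g\le1$, $g=1$ near $Z$, and supports
shrinking to $Z$. Then
\begin{equation}\label{quot-eq}
 \|a+I_Z\|\le\|ga\|,\qquad \limsup_g\|ga\|\le C\|a+I_Z\|.
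\end{equation}

If $Z$ lies in a chart, let $\Pi_\delta$ be the projection onto the $\lambda$ with
$\op{dist}(x_\lambda,Z)+2^{-j_\lambda}<\delta$, and set
\begin{equation}
 |T|_{E,Z}=\lim_{\delta\to0}\|T\Pi_\delta\|_{E\to E},\qquad T\in\cB .
\end{equation}
This seminorm is submultiplicative, because
$T\Pi_\delta=\Pi_{c\delta}T\Pi_\delta$ for some $c=c(T)$.

\begin{lem}\label{local-lem}
For $Z$ in a chart, $\fA_E(Z)$ is isomorphic to the completion of $\cB$ under
$|\cdot|_{E,Z}$, and $\fA_{E,2}(Z)$ to that under $\max(|\cdot|_{E,Z},|\cdot|_{L_2,Z})$.
The isomorphisms are induced by $T\mapsto\chi T\chi$, where $\chi$ is a test function
in the chart with $\chi=1$ near $Z$.
\end{lem}

\begin{proof}
By Lemma~\ref{band-lem} the map is a homomorphism with dense range, and
$g\chi T\chi$ equals $T\op{diag}(g(x_\lambda))$ modulo compact operators once
$g\chi=g$. The essential norm of the latter is at least $|T|_{E,Z}$ by
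\eqref{tail-eq}. It is at most $\|T\Pi_\delta\|$ when $g$ is supported within distance
$\delta/2$ of $Z$. So \eqref{quot-eq} gives the equivalence of the norms.
\end{proof}

\subsection{From points to the manifold}
By a \emph{theory} is meant a contravariant functor $h$ from the compact subsets of
$M$ to $\Z/2$-graded abelian groups, such that $h(\emptyset)=0$, such that
$h(\bigcap Z_k)=\varinjlim h(Z_k)$ for decreasing sequences, and with exact sequences
\[
 \dots\to h(Y\cup Z)\to h(Y)\oplus h(Z)\to h(Y\cap Z)
 \xrightarrow{\ \partial\ }h(Y\cup Z)\to\dotsb
\]
in which $\partial$ has degree $1$. Morphisms of theories must commute with $\partial$.

For $\fA$ as above, $Z\mapsto K_*(\fA(Z))$ is a theory. Indeed, \eqref{quot-eq} gives
$I_{Y\cup Z}=I_Y\cap I_Z$. If $f$ vanishes near $Y\cap Z$, there is a function
$0\le\theta\le1$ such that $\theta f$ vanishes near $Y$ and $(1-\theta)f$ near $Z$. So
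a dense set of elements of $I_{Y\cap Z}$ can be split with uniform bounds, and
$I_{Y\cap Z}=I_Y+I_Z$. Finally $\bigcup I_{Z_k}$ is dense in $I_{\bigcap Z_k}$. It
remains to use the Mayer--Vietoris sequence and the continuity of $K$-theory for Banach
algebras; cf.\ \cite{Bl}.

\begin{lem}\label{desc-lem}
A morphism $\alpha\colon h\to h'$ of theories that is bijective at all points is
bijective on $M$.
\end{lem}

\begin{proof}
Triangulate $M$ and consider subcomplexes of the iterated barycentric subdivisions.
Suppose that $\alpha$ is bijective on those of dimension less than $k$, which is
trivial for $k=0$. Let $Y,Z$ have dimension at most $k$, with $\dim(Y\cap Z)<k$.

If $x'\in h'(Y\cup Z)$ restricts to $\alpha u$ on $Y$ and to $\alpha v$ on $Z$, then
$u$ and $v$ agree on $Y\cap Z$, so they come from some $x$. As
$x'-\alpha x=\partial\alpha y=\alpha\partial y$ for some $y$, the class $x'$ is in the
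range of $\alpha$. Hence, if a class on a $k$-dimensional complex is outside the range,
so are its restrictions to a decreasing sequence of simplices shrinking to a point. By
continuity this contradicts the hypothesis. So $\alpha$ is onto in dimension $k$.

If $\alpha x=0$ and $x$ vanishes on $Y$ and $Z$, then $x=\partial y$, where $\alpha y$
comes from $h'(Y)\oplus h'(Z)$. By the surjectivity just proved, and injectivity on
$Y\cap Z$, the class $y$ comes from $h(Y)\oplus h(Z)$. So $x=0$. The same subdivision
argument now gives injectivity in dimension $k$.
\end{proof}

\section{Reduction to $K$-theory}\label{K-sect}

\subsection{Parametrices}

\begin{prop}\label{inv-prop}
Let $A\in M_N(\tPsi)$, or let $A\in M_N(\Psi)$ and $s>0$. Then $A$ is Fredholm on
$E(M)^N$ if and only if it is invertible in $M_N(\fA_E)$.
\end{prop}

\begin{proof}
Let $B$ invert $A$ modulo compact operators; then $B$ commutes with smooth functions
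modulo compact operators. It suffices to show that $\chi^4B\in M_N(\fA_E)$ for every
test function $\chi$ in a chart. Take $\chi'=1$ near $\op{supp}\chi$, regard
$A'=\chi'A\chi'$ and $B'=\chi B\chi$ as matrices, and put
$D=\op{diag}(\chi(x_\lambda)^2)$ and $H=DB'$. The operators
\[
 K_1=A'B'-D,\qquad K_2=B'A'-D,\qquad K_3=B'D-DB'
\]
are compact, and for every bounded diagonal matrix $u$
\[
 [H,u]=B'[u,A']B'-B'uK_1+K_2uB'-K_3u .
\]
Let $\eta>0$. By Lemma~\ref{band-lem} and \eqref{tail-eq} there are $R$ and $J$ such
that $\|[H,u]\|\le\eta$ whenever $|u|\le1$, $u$ is $2/R$-Lipschitz for $\rho$, and $u$
vanishes on the levels below $J$.

Hyperbolic $(n+1)$-space has asymptotic dimension $n+1$, cf.\ \cite[Ch.~9]{Roe}. So the
set of indices of level at least $J'$ is a disjoint union of $n+2$ sets $X$, each of
which is a union of uniformly bounded pieces $U_i$ at mutual distances greater than
$2R$. Take $J'$ so large that the functions $\phi_i=(1-\rho(\cdot,U_i)/R)_+$ vanish
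below level $J$. For signs $\epsilon_i$ let $u=\sum\epsilon_i\phi_i$ and
$v=\sum\epsilon_i1_{U_i}$. Then $vu=1_X$, so
\[
 \|vHu-1_XH\|=\|v[H,u]\|\le\eta .
\]
The average of $vHu$ over independent signs is the band matrix
$\sum1_{U_i}H\phi_i$. Only finitely many rows of $H$ below level $J'$ are non-zero. So
$H$ is within $(n+2)\eta$ of a band matrix in the essential norm, and the claim follows.
\end{proof}

The Fredholm systems thus form the inverse image of the open set $GL_N(\fA_E)$ under a
linear map with dense range. Consequently
\begin{equation}\label{pi0-eq}
 \{\text{homotopy classes of Fredholm $N\times N$ systems}\}=\pi_0\,GL_N(\fA_E).
\end{equation}

\subsection{Stabilisation is unnecessary}

\begin{prop}\label{stab-prop}
The map $\pi_0\,GL_N(\fA_E)\to K_1(\fA_E)$ is bijective for every $N\ge1$.
\end{prop}

\begin{proof}
Let $a\in M_N(\tPsi)$ be invertible in $\fX=M_N(\fA_E)$. The first step is to find
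$s_1,s_2\in\fX$ such that both rows $(s_1,s_2)$ and $(as_1,s_2)$ are left invertible.

Take $m$ charts with real test functions $\chi_i,\chi_i'$ such that $\sum\chi_i^2=1$
and $\chi_i'=1$ near $\op{supp}\chi_i$. Let $L$ be a large integer. For $l=1,2$ and
$1\le i\le m$, assign to each dyadic cube $Q$ a descendant $Q'$ as follows. Go first to
the child at the top corner, and then keep going to the child at the bottom corner,
until the level is congruent to $((l-1)m+i)L$ modulo $2mL$. The map $Q\mapsto Q'$ is
injective. Let $S_{l,i}\psi_{(Q,e)}=\psi_{(Q',e)}$ for $e\neq0$ and
$S_{l,i}\psi_{(Q,0)}=0$, in the $i$th chart, and put
\[
 s_l=\sum_i\chi_i'S_{l,i}\chi_i,\qquad t_l=\sum_i\chi_iS_{l,i}^*\chi_i' .
\]
The matrices have width $O(L)$, so all these operators have norms $O(e^{cL})$. By
Lemma~\ref{band-lem}(c), $\chi_iS_{l,i}^*\chi_i'^2S_{l,i}\chi_i=\chi_i^2$ in $\fA_E$.

For $b=1$ or $b=a$, let $T$ be the matrix of $\chi_i'b\chi'_{i'}$ from chart $i'$ to
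chart $i$. It is bounded for every value of the smoothness index. The part $T_k$ that
raises levels by $k$ is a Fourier coefficient of
$z\mapsto\op{diag}(z^{j_\lambda})\,T\op{diag}(z^{-j_\lambda})$, so $\|T_k\|\le\|T\|$ in
each of these spaces. A change from $s$ to $s+r$ multiplies $\|T_k\|$ by $2^{kr}$.
Hence $\|T_k\|=O(e^{-\nu|k|})$ on $E$ for every $\nu$. If $(l,i)\ne(l',i')$, only
$|k|\ge L$ contributes to $S_{l,i}^*TS_{l',i'}$. Therefore, for every $\nu$,
\[
 t_ls_{l'}=\delta_{ll'}+O(e^{-\nu L}),\qquad t_2as_1=O(e^{-\nu L}),\qquad
 t_1a^{-1}s_2=O(e^{2cL}).
\]
For large $L$ both $\binom{t_1}{t_2}(s_1,s_2)$ and $\binom{t_1a^{-1}}{t_2}(as_1,s_2)$
are then invertible; the second is close to the identity after conjugation by
$\op{diag}(e^{-3cL},1)$. This completes the first step.

If $(x_1,x_2)$ is left invertible, so is $x_1\cos\theta+x_2\sin\theta$. Thus $as_1$ is
joined to $s_1$, via $s_2$, by left invertible elements. If $yx=1$ and $x'$ is close to
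$x$, then $x'=(1+(x'-x)y)x$. Following the path, one therefore finds $w$ in the
identity component of $GL_1(\fX)$ with $was_1=s_1$. Let $ts_1=1$, $e=s_1t$ and
$f=1-e$. Then $wa=b(1+ewaf)$ with $b=e+fwaf$. So $a$ is connected to $b$, and
$b-1\in f\fX f$.

Products of $s_1$ and $s_2$ give rows $(v_0,\dots,v_k)$ of any length, with elements
$v_i'$ such that $v_i'v_l=\delta_{il}$. Define a row $X$ and a column $Y$ by
\[
 X_0=f+s_1v_0t,\quad Y_0=f+s_1v_0't,\qquad X_i=s_1v_i,\quad Y_i=v_i't\quad(i\ge1).
\]
Then $YX=1_{k+1}$. So $g\mapsto1+X(g-1)Y$ is a continuous homomorphism
$GL_{k+1}(\fX)\to GL_1(\fX)$ that preserves classes in $K_1$. This proves
surjectivity. It also maps $b\oplus1_k$ to $b$. Hence $[a]=0$ in $K_1$ implies that $a$
is connected to $1$. Since every component contains an element of $M_N(\tPsi)$,
injectivity follows.
\end{proof}

\subsection{Change of space}
An operator that is Fredholm on $E$ need not be Fredholm on $L_2$, but after
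stabilisation it can be deformed to one that is.

\begin{prop}\label{oka-prop}
The maps $\fA_{E,2}\to\fA_E$ and $\fA_{E,2}\to\fA_2$ induce isomorphisms in $K$-theory.
A system over $\tPsi$ that is invertible over $\fA_{E,2}$ has the same index on $E$ as on
$L_2$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} By Lemma~\ref{desc-lem} it suffices to treat the algebras at
a point. By Lemma~\ref{local-lem} these are completions of $\cB$ under two seminorms
$|\cdot|''\le|\cdot|'$. For $i=0,1$ put $Y=\,]0,1]\times\R^i$, and let
$\fg=\C1+C_0(Y)\otimes_{\rm alg}\cB$, viewed as an algebra of $\cB$-valued functions.
Let $\fX$ and $\fY$ be its completions under
\[
 \|f\|_\fX=\sup_Y|f|',\qquad
 \|f\|_\fY=\max\Bigl(\sup_Y|f|'',\ \sup_{\{1\}\times\R^i}|f|'\Bigr).
\]
Then $\fX$ is the unitisation of a cone, so $K_1(\fX)=0$. Also $\fY$ is the unitisation
of the $i$-fold suspension of the mapping cone of the homomorphism under study. So it is
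enough to prove that $K_1(\fX)\to K_1(\fY)$ is onto.

\emph{Step 2: tame matrices.} Conjugation by $\op{diag}(z^{j_\lambda})$, $|z|=1$, gives
continuous isometric actions $\gamma_z$ on $\fX$ and $\fY$. An element $y$ has degree
$k$ if $\gamma_zy=z^ky$. Each element of $\fg$ is a finite sum of such elements. For
integer vectors $d',d$, a matrix $(y_{\alpha\beta})$ has \emph{type} $(d',d)$ if
$y_{\alpha\beta}$ has degree $d'_\alpha-d_\beta$. By averaging, the matrices over $\fg$
of a given type are dense in those over $\fY$.

Say that a matrix over $\fg$ has \emph{length} at most $w\ge1$ if all its wavelet
entries vanish for $2^{j_\mu}|x_\lambda-x_\mu|>w$. For a fixed type, its hyperbolic width
is then $O(1+\log w)$, and its entries are bounded by a constant times its norm on any
of the sequence spaces. Lemma~\ref{band-lem}(a), applied after multiplication by
$\Pi_\delta$, gives
\begin{equation}\label{poly-eq}
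 \|y\|_\fX\le Cw^c\|y\|_\fY .
\end{equation}
Call a matrix $y$ over $\fX$ of a given type \emph{tame} if there are matrices $y_w$
over $\fg$, of that type and of length at most $w$, such that $\|y-y_w\|_\fX$ decays
exponentially in $w$. Sums and products of tame matrices of matching types are tame.

A tame matrix of type $(d,d)$ has the same spectral radius over $\fX$ as over $\fY$.
Indeed, $y_w^m$ has length at most $Cmw$, since all levels met in a term of the product
stay within a fixed distance of each other. Take $w=m^2$, and let
$\epsilon_m=\|y^m-y_w^m\|_\fX$. Then $\epsilon_m^{1/m}\to0$, and \eqref{poly-eq} gives
\[
 \|y^m\|_\fX\le\epsilon_m+Cm^{3c}\bigl(\|y^m\|_\fY+\epsilon_m\bigr).
\]

It follows that every idempotent $P$ over $\fY$ of type $(d,d)$ is a $\fY$-limit of tame
idempotents over $\fX$. In fact, if $P'$ is a matrix over $\fg$ of this type close to
$P$, then $P'^2-P'$ has small spectral radius over $\fX$. So the binomial series in
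\[
 \tilde P=\tfrac12+(P'-\tfrac12)\bigl(1+4(P'^2-P')\bigr)^{-1/2}
\]
converges geometrically over $\fX$, and $\tilde P$ is as required.

\emph{Step 3: linearisation.} A class in $K_1(\fY)$ is represented by a matrix
$x=\sum_{|k|\le r}x_k$ over $\fg$, where the entries of $x_k$ have degree $k$. As in
Atiyah and Bott \cite{AB}, consider
\[
 L(z)=L_0+zL_1=\begin{pmatrix}x_{-r}&x_{1-r}&\cdots&x_r\\-z&1\\&\ddots&\ddots\\&&-z&1\end{pmatrix}.
\]
Up to unipotent triangular factors this equals $z^r\gamma_z(x)\oplus1$. So $L(z)$ is
invertible over $\fY$ for $|z|=1$, and $[L(1)]=[x]$. Write $L(z)^{-1}=\sum c_kz^k$, and
put $P_l=c_{-l}L_l$ and $Q_l=L_lc_{-l}$ for $l=0,1$.

The spectral decomposition of linear pencils \cite[Thm.~IV.1.1]{GGK}, applied to left
multiplication on columns over $\fY$, gives the following. The $P_l$, and likewise the
$Q_l$, are complementary idempotents, and $L(z)P_l=Q_lL(z)$. The block with $l=0$ is
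invertible for $|z|\le1$. The block with $l=1$ is invertible for $|z|\ge1$, and so is its
leading coefficient. Hence $(L_0+tL_1)P_0+(tL_0+L_1)P_1$ is invertible for
$0\le t\le1$, and
\[
 [x]=[Q_0L_0P_0+Q_1L_1P_1].
\]
The inverse of the block $Q_lL_lP_l$ is $P_lc_{-l}Q_l$.

\emph{Step 4: lifting.} Number the blocks by $\alpha=0,\dots,2r$. Put $d_\alpha=-\alpha$,
$d'_0=-r$, and $d'_\alpha=-\alpha$ for $\alpha\ge1$. Then $L_l$ has type $(d'+l,d)$, that
is, $\gamma_w(L(z))=w^{d'}L(wz)w^{-d}$ for $|w|=1$. So $c_{-l}$ has type $(d,d'+l)$,
while $P_l$ has type $(d,d)$ and $Q_l$ has type $(d',d')$.

Approximate $P_1,Q_1$ by tame idempotents $\tilde P_1,\tilde Q_1$, with complements
$\tilde P_0,\tilde Q_0$, and approximate $c_{-l}$ by a matrix $c'_{-l}$ over $\fg$ of the
same type. Put $U_l=\tilde Q_lL_l\tilde P_l$ and $V_l=\tilde P_lc'_{-l}\tilde Q_l$. Then
$V_lU_l-\tilde P_l$ and $U_lV_l-\tilde Q_l$ are tame, of types $(d,d)$ and $(d',d')$, and
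have small $\fY$-norms. By Step 2 their spectral radii over $\fX$ are less than $1$. So
$U_0+U_1$ is invertible over $\fX$, and its image in $K_1(\fY)$ is $[x]$.

\emph{Step 5: the index.} Let $A$ be invertible over $\fA_{E,2}$. Choose $B$ over $\tPsi$
such that $BA-1$ and $AB-1$ have small essential norms on both spaces. Let $S_J$ be
mollifiers on $M$; they and their adjoints tend strongly to $1$ in all the spaces
considered. For large $J$ the operator $R=(BA-1)(1-S_J)$ has norm less than $1$ on both
$E$ and $L_2$. If $u$ lies in one of the spaces and $Au=0$, then
$(1+R)u=-(BA-1)S_Ju$ is smooth. By the Neumann series, $u$ lies in both. So the two
kernels coincide. The same argument for $A^*$ on the dual spaces treats the cokernels.
\end{proof}

\section{The local invariants}\label{germ-sect}

The definition \eqref{Lambda-eq} localises in $x$ and gives a sheaf $\Lambda$ on $M$. As
$\varphi=O(1+|\log t|)$, it is a sheaf of $C^\infty$-modules. So it is soft, and
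$\Lambda(M)$ is its space of global sections. In a chart, a section over a compact set is
represented by a real function on the half-space that is Lipschitz for the hyperbolic
metric. Below, $C_u$ denotes the bounded functions that are uniformly continuous for this
metric. Recall that such functions extend from any subset to the whole space.

\subsection{A Carleson box}

\begin{lem}\label{comm-lem}
Let $T=[0,1]^n\times\,]0,1]$. Then $K_0(C_u(T))=\Z$, generated by the unit. The map
$\varphi\mapsto[e^{\im\varphi}]$ is an isomorphism from the real functions with
$t\nabla\varphi\in L_\infty(T)$, modulo the bounded ones, onto $K_1(C_u(T))$.
\end{lem}

\begin{proof}
Let $\Sigma_j$ be the cubical complex of mesh $2^{-j}$ on $[0,1]^n$. Divide $T$ into the
cells $c\times\{2^{-j}\}$ and $c\times\,]2^{-j-1},2^{-j}[$, where $c$ is a cell of
$\Sigma_j$ and $j\ge0$. Up to hyperbolic isometries there are finitely many cells and
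finitely many configurations of adjacent cells. A $k$-cochain is a sequence of pairs
$a_j\in C^k(\Sigma_j)$, $b_j\in C^{k-1}(\Sigma_j)$, and
\[
 \delta(a,b)_j=(\delta a_j,\ ra_{j+1}-a_j-\delta b_j),
\]
where $r\colon C^k(\Sigma_{j+1})\to C^k(\Sigma_j)$ sums over the $2^k$ parts of a cell. The
main point is that \emph{a bounded integral cocycle of degree $k\ge2$ is the coboundary of
a bounded integral cochain.}

With real coefficients there are cochain maps
$\iota\colon C^*(\Sigma_j)\to C^*(\Sigma_{j+1})$ and maps $h$ of degree $-1$ on
$C^*(\Sigma_{j+1})$, bounded in the supremum norm uniformly in $j$, such that
\[
 r\iota=1,\qquad rh=0,\qquad 1-\iota r=\delta h+h\delta,\qquad
 \|\iota\|\le2^{-l}\ \text{in degree $l$}.
\]
For $n=1$, let $\iota$ interpolate linearly at the midpoints and give each half of an edge
half of its value. Let $ha$ vanish at the old vertices and equal
$\frac12(a(\text{left half})-a(\text{right half}))$ at a midpoint. In general use
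$\iota^{\otimes n}$ and $\sum_i(\iota r)^{\otimes(i-1)}\otimes h\otimes1^{\otimes(n-i)}$,
with the usual signs.

Given a bounded integral $k$-cocycle $\zeta=(a,b)$, solve $\delta\alpha_0=a_0$ and put
\[
 \alpha_{j+1}=\iota(\alpha_j+b_j)+ha_{j+1}.
\]
Since $ra_{j+1}=a_j+\delta b_j$, induction gives $\delta\alpha_j=a_j$. Also
$r\alpha_{j+1}-\alpha_j=b_j$. So $\beta=(\alpha,0)$ satisfies $\delta\beta=\zeta$. It is
bounded, because $\|\alpha_{j+1}\|\le2^{1-k}\|\alpha_j\|+C$ and $k\ge2$. As $T$ is
contractible, $\zeta=\delta\beta'$ for some integral cochain $\beta'$, and
$\beta-\beta'=\delta f$ for some real cochain $f$. Then
$\beta'+\delta\lfloor f\rfloor=\beta-\delta(f-\lfloor f\rfloor)$ is a bounded integral
primitive of $\zeta$.

Now filter $C_u(T)$ by the ideals $J_k$ of functions that vanish on the $(k-1)$-skeleton.
By the Arzel\`a--Ascoli theorem,
$J_k/J_{k+1}=\ell_\infty(\text{$k$-cells})\otimes C_0(\R^k)$. The group $K_k$ of this
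algebra consists of the bounded integral $k$-cochains, and $K_{k+1}$ vanishes. The first
differential in the spectral sequence of the filtration is $\delta$, as one sees by
restriction to finite subcomplexes. So the second page is $\Z$ for $k=0$ and vanishes for
$k\ge2$. This gives the claim on $K_0$. It also shows that restriction to the
$1$-skeleton is injective on $K_1$.

On the $1$-skeleton every class in $K_1$ comes from $J_1/J_2$, so it is represented by a
scalar unitary. Hence $[u]=[\det u]$ for every unitary matrix $u$ over $C_u(T)$. Since $T$
is simply connected, $\det u=e^{\im\varphi}$ with $\varphi$ real and uniformly continuous.
Interpolating the values of $\varphi$ at the vertices changes it by a function in
$C_u(T)$, so one may assume that $t\nabla\varphi$ is bounded. Finally, by taking
determinants, $[e^{\im\varphi}]=0$ if and only if $e^{\im\varphi}$ has a logarithm in
$C_u(T)$. This means that $\varphi$ is bounded.
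\end{proof}

\subsection{The Thom isomorphism}
The half-space is the group $G=\Rn\rtimes\R$ with product $(x,t)(y,u)=(x+ty,tu)$, and its
metric is left invariant. So $G$ acts continuously on $C_u(G)$ by right translations. For
compact $Z\subset\Rn$, the functions that tend to $0$ as $\op{dist}(x,Z)+t\to0$ form an
invariant ideal. Let $\cC(Z)$ be the quotient. Let $\cK$ denote the compact operators on
$\ell_2$, and for real Lipschitz functions $\varphi$ on $G$ put
\[
 u_\varphi=\op{diag}\bigl(e^{\im\varphi(z_\lambda)}\bigr)\in\cB .
\]

\begin{lem}\label{cross-lem}
For compact $Z$ in a chart, $\cC(Z)\rtimes G\cong\fA_2(Z)\otimes\cK$, compatibly with
restriction to smaller sets. The multipliers $e^{\im\varphi}$ and $u_\varphi\otimes1$
differ in norm by at most $C\op{Lip}\varphi$.
\end{lem}

\begin{proof}
Represent $C_u(G)\rtimes G$ on $L_2(G)$, for left Haar measure, by multiplications and the
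right regular representation. The regular representations induced by the point evaluations
are all equivalent to this one. As $G$ is amenable, it is therefore faithful. Its image is
the closure of the integral operators whose kernels are bounded, uniformly continuous and
supported within a finite distance of the diagonal.

The boxes $Q\times\,]2^{-j-1},2^{-j}]$, with $Q$ dyadic of level $j\in\Z$, partition $G$.
They are left translates of one box $W$, so $L_2(G)=\ell_2(\text{cubes})\otimes L_2(W)$. A
kernel as above gives a matrix of finite width whose entries form a precompact set of
Hilbert--Schmidt operators. It is thus a norm limit of sums of tensor products of band
matrices with operators of finite rank. Conversely, the tensor product of a band matrix
with a rank one operator built from test functions in the interior of $W$ has such a
kernel. Identifying $L_2(W)$ with $\C^{2^n-1}\otimes\ell_2$, one finds that
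$C_u(G)\rtimes G$ is $\cK$ tensored with the closure of the band matrices indexed by all
pairs $(Q,e)$ with $e\ne0$.

Full crossed products are exact. So the norm of an element $T$ in the quotient
$\cC(Z)\rtimes G$ is the limit, as $\delta\to0$, of its norm on the functions supported
where $\op{dist}(x,Z)+t<\delta$. For band matrices this is $|T|_{L_2,Z}$, which ignores the
levels $j\le0$. The isomorphism now follows from Lemma~\ref{local-lem}. The last claim
holds because the boxes have bounded diameter.
\end{proof}

Connes' theorem \cite{Con} gives isomorphisms $K_i(B)\cong K_{i+1}(B\rtimes\R)$, natural
in the $C^*$-algebra $B$ with its continuous $\R$-action. Used $n+1$ times, it gives natural
isomorphisms $\Theta\colon K_i(B)\to K_{i+n+1}(B\rtimes G)$. In particular
\begin{equation}\label{thom-eq}
 \Theta\colon K_i(\cC(Z))\xrightarrow{\ \cong\ }K_{i+n+1}(\fA_2(Z)).
\end{equation}
The algebra $\cC(\{x\})$ is the inductive limit of the algebras $C_u$ of the Carleson boxes
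over the cubes centred at $x$, and these boxes are isometric to $T$. So
Lemma~\ref{comm-lem} yields
\begin{equation}\label{stalk-eq}
 K_{n+1}(\fA_2(x))=\Z\cdot\Theta[1]\cong\Z,\qquad K_n(\fA_2(x))\cong\Lambda_x .
\end{equation}
Let $\cF$ be the sheaf on $M$ with stalks $K_n(\fA_2(x))$ whose sections locally come from
the groups $K_n(\fA_2(Z))$. By naturality, $\varphi\mapsto\Theta[e^{\im\varphi}]$ is an
isomorphism of sheaves $\Lambda\to\cF$ over each chart. Softness is a local property, so
$\cF$ is soft.

The following facts from $K$-homology will be used; see \cite[Chs.~5, 8, 10, 11]{HR}. One
has $K_i(\fQ)=K_{i+1}(M)$. For an open coordinate ball $U$, excision identifies $K_i$ of the
quotient of $\fQ$ by the annihilator of $C_0(U)$ with the $K$-homology of $C_0(U)$ in degree
$i+1$. This group is $0$ for $i\equiv n$. For $i\equiv n+1$ it is infinite cyclic, generated
by the class of the Dirac operator. That class restricts to the one of a smaller ball, and a
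change of coordinates multiplies it by the sign of the Jacobian.

As $U$ shrinks to $x$, the union of the annihilators is dense in $I_{\{x\}}$. Hence
$K_n(\fQ(x))=0$ and $K_{n+1}(\fQ(x))\cong\Z$. Let $c(\xi)$ be an irreducible Hermitian
Clifford multiplication and put $F=c(D)(1-\Delta)^{-1/2}$. For odd $n$ the generator is the
class of the projection
\begin{equation}\label{P-eq}
 P=\tfrac12(1+F),
\end{equation}
and for even $n$ it is the class of the chiral part of $F$. These are classical operators,
so they are matrices over $\fA_2(x)$. A surjection $\Z\to\Z$ is bijective, so
\begin{equation}\label{dirac-eq}
 K_{n+1}(\fA_2(x))\xrightarrow{\ \cong\ }K_{n+1}(\fQ(x)),\qquad K_n(\fQ(x))=0 .
\end{equation}

\subsection{Odd dimensions}
As $\varepsilon\to0$, the commutator of $u_{\varepsilon\varphi}$ with any fixed element of
$\fA_2(x)$ tends to $0$, since this is so for band matrices. Hence
$Pu_{\varepsilon\varphi}P+1-P$ is invertible for small $\varepsilon$.

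\begin{prop}\label{odd-prop}
Let $n$ be odd. With $P$ as in \eqref{P-eq} and $m$ a large integer, the formula
\begin{equation}\label{model-eq}
 \varphi\mapsto m\,[Pu_{\varphi/m}P+1-P]\in K_1(\fA_2(x))
\end{equation}
defines an isomorphism of sheaves $\Lambda\to\cF$ over all of $M$.
\end{prop}

\begin{proof}
Let $B$ be a $C^*$-algebra, and let $g=[p]-[p_0]\in K_0(B)$, where $p$ is a projection over
the unitisation and $p_0$ is its scalar part. If $v$ is a unitary multiplier that almost
commutes with $p$, put
\[
 \langle g,v\rangle=[(pvp+1-p)(p_0v^{-1}+1-p_0)]\in K_1(B).
\]
For asymptotically central $v_\varepsilon$ and small $\varepsilon$ this is additive in $g$
and independent of the representative, since a homotopy of projections is a compact set. It
will be shown that for small $\varepsilon$
\begin{equation}\label{pair-eq}
 \Theta[e^{\im\varepsilon\varphi}]=\pm\langle\Theta[1],e^{\im\varepsilon\varphi}\rangle
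 \quad\text{in }K_1(\cC(Z)\rtimes G),
\end{equation}
with a sign that depends only on $n$.

By naturality $\Theta[1]$ is the image of a generator $g$ of $K_0(C^*(G))\cong\Z$. Let
$\Omega$ be the spectrum of $\cC(Z)$. The functions $c_h=\varphi(\cdot\,h)-\varphi$,
$h\in G$, define a continuous real cocycle on $\Omega\times G$. So $G$ acts on
$\Omega'=[0,1]\times\T\times\Omega$ by
\[
 (\theta,z,y)h=(\theta,\,ze^{\im\theta\varepsilon c_h(y)},\,yh).
\]
For small $\varepsilon$ the function $z$ almost commutes with a fixed representative of $g$.
Thus both $\Theta[z]$ and $\langle g,z\rangle$ are defined in $K_1(C(\Omega')\rtimes G)$.

At $\theta=0$ both come from $K_1(C(\T)\otimes C^*(G))\cong\Z$. There both are generators,
the first by Connes' theorem and the second by Bott periodicity. Restriction to $\theta=0$ is
an isomorphism on the $K$-theory of $C(\Omega')$, hence on that of the crossed product. So
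$\Theta[z]=\pm\langle g,z\rangle$. Pulling back along the equivariant map
$y\mapsto(1,e^{\im\varepsilon\varphi}(y),y)$ gives \eqref{pair-eq}.

By Lemma~\ref{cross-lem}, $e^{\im\varepsilon\varphi}$ may be replaced by
$u_{\varepsilon\varphi}$ on the right of \eqref{pair-eq}. By \eqref{stalk-eq} and
\eqref{dirac-eq}, $\Theta[1]=\pm[P]$ at each point, and the sign is locally constant by
continuity of $K$-theory. So in a chart \eqref{model-eq} equals
$\pm\Theta[e^{\im\varphi}]$, and it is an isomorphism of sheaves.

It remains to consider a change of coordinates $\kappa$. Near a given point one may assume
that $\kappa$ is a diffeomorphism of $\Rn$ that is affine outside a compact set. The matrix
of $Vf=f\circ\kappa^{-1}$ satisfies \eqref{entry-eq} with $\kappa(x_\mu)$ in place of
$x_\mu$ and $|j-k|$ in place of $(j-k)_+$. (For $k>j$, change variables and use the moments
of $\psi_\mu$.) By Schur's test, $V$ is a norm limit on $L_2$ of matrices supported where
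$z_\lambda$ is within a bounded distance of $(\kappa(x_\mu),2^{-k})$. So if
$\varphi'(\kappa(x),t)=\varphi(x,t)$, then
$\|u_{\varepsilon\varphi'}V-Vu_{\varepsilon\varphi}\|\to0$ as $\varepsilon\to0$. By
\eqref{dirac-eq} the class $[P]$ is multiplied by the sign of the Jacobian. This is the
transition rule for the orientation line bundle, so the local isomorphisms agree on
overlaps.
\end{proof}

\section{The global classification}

\subsection{Proof of the theorem}
Since $\cF$ is soft, the sequences
\[
 0\to\cF(Y\cup Z)\to\cF(Y)\oplus\cF(Z)\to\cF(Y\cap Z)\to0
\]
are exact for compact $Y$ and $Z$. So $Z\mapsto\cF(Z)$, placed in degree $n$ modulo $2$, is
a theory with $\partial=0$. The inclusion $\fA_2\subset\fQ$ and the passage to germs define
\begin{equation}\label{comp-eq}
 K_*(\fA_2(Z))\to K_*(\fQ(Z))\oplus\cF(Z).
\end{equation}
This is a morphism of theories, because a class in the range of $\partial$ vanishes on $Y$
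and on $Z$, and so has zero germs. At points it is bijective, by \eqref{dirac-eq} and the
definition of $\cF$. By Lemma~\ref{desc-lem} it is bijective for $Z=M$.

Together with Propositions~\ref{oka-prop} and \ref{odd-prop} this gives
\begin{equation}\label{final-eq}
 K_1(\fA_E)\cong K_1(\fA_{E,2})\cong K_1(\fA_2)\cong
 \begin{cases}K_0(M),&n\text{ even},\\K_0(M)\oplus\Lambda(M),&n\text{ odd}.\end{cases}
\end{equation}
By Kasparov's duality \cite{Kas}, the map that takes the symbol class of a classical
elliptic operator to its $K$-homology class is an isomorphism $K^0(T^*M)\to K_0(M)$. Using
it, define $\sigma(A)$ and $\omega(A)$ as the components of $[A]\in K_1(\fA_E)$ in
\eqref{final-eq}. Then (i) follows from \eqref{pi0-eq} and Proposition~\ref{stab-prop}.

By Proposition~\ref{oka-prop}, $[A]$ is represented by a system $A'$ over $\tPsi$ that is
invertible over $\fA_{E,2}$, and the index of $A$ on $E$ equals that of $A'$ on $L_2$. The
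latter depends only on the $K$-homology class of $A'$. So it is the index of a classical
elliptic operator with symbol class $\sigma(A)$, and (ii) follows from \cite{AS}.

A classical elliptic system is invertible over $\fA_{E,2}$, so $\sigma(A)$ is its symbol
class. Its germ at $x$ is in the image of $K_1(C(S^*_xM))$ under the homomorphism
$C(S_x^*M)\to\fA_2(x)$ given by the classical calculus. For odd $n$ this group is
$K^1(S^{n-1})=0$. Hence $\omega(A)=0$, which proves (iii).

The assumption $s>0$ was used only to apply Lemma~\ref{band-lem}(b) to $\Psi$. So the
argument covers $\tPsi$ for all real $s$. \qed

\subsection{Proof of Corollary~\ref{main-cor}}
Part (a) follows from (i) and (iii). In (b) the zero section of $T^*M$ can be pushed out of
every compact set. So the restriction $K^0(T^*M)\to K^0(M)$ is zero, and the boundary map
$K^1(S^*M)\to K^0(T^*M)$ is onto. Thus $\sigma(A)=\sigma(B)$ for a classical elliptic square
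system $B$, which can be taken at least as large as $A$. Now apply (i) and (iii) to
$A\oplus1$ and $B$. \qed

\begin{rem}
For the operators in \eqref{circle-eq} one has $A_\tau=(A_{\tau/m})^m$, and the germ of
$A_\varepsilon$ is that of $P|D|^{\im\varepsilon}P+1-P$. Let $\varphi=\log(1/t)$, so that
$u_{\varepsilon\varphi}=\op{diag}(2^{\im\varepsilon j_\lambda})$. On the spectrum of
$\psi^1$ the function $|\xi|^{\im\varepsilon}-1$ and all its derivatives are
$O(\varepsilon)$. So the proof of Lemma~\ref{band-lem}(b) shows that
$|D|^{\im\varepsilon}-u_{\varepsilon\varphi}$ has norm $O(\varepsilon)$ in $\fA_2(x)$. By
\eqref{model-eq}, $\omega(A_\tau)=\tau\log(1/t)$ for the choice $c(\xi)=\xi$.
\end{rem}

\section{Final remarks}

\subsection{Other orders}
Classical operators and their commutators with smooth functions act on the scale
$B^r_{\infty,1}$ according to their orders. So by Lemma~\ref{beals-lem} and Leibniz' rule,
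$A\mapsto A(1-\Delta)^{-d/2}$ is a linear bijection from the operators of type $1,1$ and
order $d$ onto $\Psi$. The theorem therefore also classifies the Fredholm operators
$F^{s+d}_{p,q}\to F^s_{p,q}$ and $B^{s+d}_{p,q}\to B^s_{p,q}$ of type $1,1$ and order $d$,
for $s>0$.

\subsection{Limitations}
Reflexivity was used in \eqref{tail-eq}, so the cases in which $p$ or $q$ lies outside
$]1,\infty[$ are not covered. Moreover, $\sigma(A)$ is an invariant of the operator together
with the space on which it acts. No formula in terms of $a(x,\xi)$ alone can give it, as
the operator $1-2S$ in the introduction shows.

\end{document}
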